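\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theo­remstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Sharp Loads and Unbounded Stresses]{Sharp Loads and Unbounded Stresses in the Signorini Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far the optimal regularity theorem for the Signorini problem for the isotropic Lam\'e system extends. We prove that $C^{1,1/2}$ regularity holds for loads in the Lorentz space $L^{2n,1}$, and that no weaker condition on the distribution function of the load suffices. We then show that for general symmetric elliptic systems with constant coefficients even Lipschitz regularity fails, already in three dimensions.
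\end{abstract}

\maketitle

\section{The Signorini Problem: Loads and Operators}

\subsection{Set-up}
Consider a homogeneous, isotropic body in frictionless contact with a rigid plane. Near a point of the plane its displacement $u:B_1^+\to\R^n$, $n\geq2$, satisfies
\begin{align}\label{eq:lame}
\begin{split}
\di T(u)&=F \text{ in } B_1^+,\\
T_{jn}(u)&=0 \text{ on } B_1',\quad j\in\{1,\dots,n-1\},\\
u^n\geq0,\quad T_{nn}(u)\leq0,\quad u^nT_{nn}(u)&=0 \text{ on } B_1'.
\end{split}
\end{align}
Here $T(u)=\mu(\nabla u+(\nabla u)^T)+\lambda(\di u)I$ is the stress, $\lambda,\mu>0$, and $F$ is the load. More generally, given a constant, symmetric, positive definite tensor $\mathbb{A}$, one may consider local minimizers $u:B_1^+\to\R^N$ of
\begin{align}\label{eq:general}
\int_{B_1^+}\mathbb{A}\nabla u:\nabla u\,dx\qquad\text{subject to } u^N\geq0 \text{ on } B_1'.
\end{align}

For the Laplacian, solutions are $C^{1,1/2}$ regular \cite{AC}, also in the presence of a right hand side in $L^p$ with $p>2n$ \cite{KRS,RS17}. For elasticity, $C^{1,\alpha}$ regularity is due to Kinderlehrer \cite{Ki} in two dimensions, and to Schumann \cite{Sc} for \eqref{eq:lame} in all dimensions. Andersson \cite{An} reached the exponent $\frac12$ for $n=3$ and $F=0$. R\"uland and Shi \cite[Theorem 1]{RS22} proved that solutions of \eqref{eq:lame} are $C^{1,1/2}$ regular in every dimension whenever $F\in L^p$ with $p>2n$. Their proof identifies the contact operator of the Lam\'e system with a multiple of the half-Laplacian.

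Less is known about \eqref{eq:general}. Arkhipova and Uraltseva \cite{AU} proved $C^{1,\alpha}$ regularity for diagonal systems in which one scalar operator acts on all components. In general, \eqref{eq:general} is an obstacle problem for a nonlocal operator of order one. The theory of such problems \cite{CRS,RW} needs a maximum principle, which this operator may lack. For $n=3$, difference quotients give $u\in H^2_{loc}\subset C^{0,1/2}_{loc}$. We know of no published result which decides whether the gradient is bounded in this dimension.

\subsection{Main results}
Our first result replaces the hypothesis $F\in L^p$, $p>2n$, of \cite[Theorem 1]{RS22} by the optimal one.

\begin{thm}\label{thm:load}
Let $n\geq2$.
\begin{itemize}
\item[(i)] If $u\in H^1(B_1^+;\R^n)$ solves \eqref{eq:lame} with $F\in L^{2n,1}(B_1^+;\R^n)$, then $u\in C^{1,\frac12}_{loc}(B_1^+\cup B_1')$.
\item[(ii)] Let $k:(0,1)\to[0,\infty)$ be non-increasing with $\int_0^1s^{\frac1{2n}}k(s)\frac{ds}s=\infty$. Then \eqref{eq:lame} has a solution with $|F(x)|\leq k(|x|^n)$ which is not $C^{1,\frac12}$ regular in any neighbourhood of the origin. In particular, {\rm(i)} fails for $F\in L^{2n}$.
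\end{itemize}
\end{thm}

The space $L^{2n,1}$ thus plays the role that $L^{n,1}$ plays for Lipschitz bounds in elliptic equations \cite{KM}.

One would next like to remove the special structure of the operator and to obtain at least $C^{1,\alpha}$ regularity for \eqref{eq:general} in the physical dimension. Our second result disproves this.

\begin{thm}\label{thm:cone}
There are $N\in\mathbb{N}$, symmetric positive definite matrices $A_1,\dots,A_N\in\R^{2\times2}$ and $\gamma_0\in(0,1)$ with the following property. For every $\gamma\in(\gamma_0,1)$ there are $c_1,\dots,c_N>0$ such that the functional
\begin{align}\label{eq:diag}
\sum_{i=1}^N\frac1{c_i}\int_{\R^3_+}A_i\nabla'v^i\cdot\nabla'v^i+(\p_3v^i)^2\,dx,\qquad v^1+\dots+v^N\geq0\text{ on }\R^2\times\{0\},
\end{align}
has a non-zero local minimizer $v\in H^1_{loc}(\overline{\R^3_+};\R^N)$ which is homogeneous of degree $\gamma$. Its contact set consists of five sectors. The contact pressure, and hence $\nabla v$, is unbounded at the origin.
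\end{thm}

In the variables $u=(v^1,\dots,v^{N-1},v^1+\dots+v^N)$, problem \eqref{eq:diag} has the form \eqref{eq:general}. There is no load, the obstacle is zero, and each $v^i$ is harmonic in suitable linear coordinates. The singularity is therefore caused by the constraint alone. Adding dummy variables gives examples for all $n\geq3$.

Two questions are left open. Our number $N$ is large, so we do not decide whether the stress can be unbounded for an anisotropic \emph{elasticity} tensor in $\R^3$. Also, $\gamma_0$ is not explicit, and we do not know whether degrees close to $\frac12$ occur.

The proof of Theorem \ref{thm:load} rests on an inequality on the half-sphere which bounds the negative part of the Weiss energy \cite{We} by its dissipation. The decomposition behind it is taken from the epiperimetric inequality of Colombo, Spolaor and Velichkov \cite{CSV}; see \cite{Ca} for negative energies. For Theorem \ref{thm:cone} we look for a contact set whose reflection through the origin is its complement. At $\gamma=1$ the problem then becomes a scalar Riemann--Hilbert problem, to which the classical factorization method \cite{Mu} applies. We construct a solution with the required signs and show that it persists for $\gamma<1$.

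\subsection{Outline}
Section \ref{sec:reduc} reduces both theorems to scalar problems. These are treated in Sections \ref{sec:scalar} and \ref{sec:one}. The proofs are completed in Section \ref{sec:proofs}.

\subsection{Notation}
We use the following conventions.
\begin{itemize}
\item We write $x=(x',x_n)$, $B_r^+=B_r\cap\{x_n>0\}$ and $B_r'=B_r\cap\{x_n=0\}$. For $H^1$ solutions, tractions are understood in $H^{-1/2}_{loc}$, and complementarity means that $\langle T_{nn}(u),\chi u^n\rangle=0$ for all $\chi\in C_c^\infty(B_1')$. This is equivalent to the variational inequality.
\item We set $\|F\|_{L^{2n,1}}=\int_0^\infty s^{\frac1{2n}}F^*(s)\frac{ds}s$, where $F^*$ is the decreasing rearrangement of $|F|$.
\item On the unit circle we write $\zeta=e^{i\theta}$, and $\cH$ is the Hilbert transform, with symbol $-i\sgn l$. A function $a$ is \emph{antiperiodic} if $a(\theta+\pi)=-a(\theta)$. For such functions $\cH a(\theta)=\frac1\pi\,\mathrm{p.v.}\int_0^\pi\frac{a(s)}{\sin(\theta-s)}ds$.
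\item Holomorphic functions in the disc are identified with their boundary values. We use that $\cH$ is bounded on H\"older spaces, and that a function in the Hardy space $H^1$ which vanishes on an arc is zero \cite{Du}.
\end{itemize}

\section{Reductions}\label{sec:reduc}

We first give a local version of the reduction in \cite{RS22}, which keeps track of the load. The scalar problem is
\begin{align}\label{eq:scalar}
\Delta U=G\text{ in }B_1^+,\qquad U\geq0,\quad\p_nU\leq0,\quad U\p_nU=0\text{ on }B_1'.
\end{align}

\begin{prop}\label{prop:lame}
Let $u$ be as in Theorem \ref{thm:load} {\rm(i)}. Then there is a solution $U\in H^1_{loc}(B_1^+\cup B_1')$ of \eqref{eq:scalar} with $G\in L^{2n,1}$ such that $U\in C^{1,1/2}_{loc}(B_1^+\cup B_1')$ implies $u\in C^{1,1/2}_{loc}(B_1^+\cup B_1')$.
\end{prop}

\begin{proof}
Choose a smooth bounded domain in $\R^n_+$ which contains $B_3^+$. Extend $F$ to it by a bounded function, so that the extension is orthogonal to all rigid motions. Let $u_0$ solve $\di T(u_0)=F$ in this domain with zero traction. By the $W^{2,p}$ estimates of \cite{ADN} and real interpolation, $D^2u_0\in L^{2n,1}$. In particular, $u_0\in C^{1,1/2}$.

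Put $\tilde u=u-u_0$ and $\vartheta=\di\tilde u$. The functions
\[
\vartheta,\qquad v=\tilde u^n+\frac{\lambda+\mu}{2\mu}x_n\vartheta,\qquad\psi=2\mu\p_nv-(\lambda+2\mu)\vartheta
\]
are harmonic in $B_1^+$. Interior estimates give $x_n\nabla\vartheta\in L^2_{loc}$ up to $B_1'$, so $v\in H^1_{loc}$ and $\psi\in L^2_{loc}$ up to $B_1'$. Suppose for a moment that $\tilde u$ is smooth up to $B_1'$. Then on $B_1'$
\begin{align}\label{eq:traces}
\begin{split}
\p_n\psi&=\p_nT_{nn}(\tilde u)=-\sum_{j<n}\p_jT_{jn}(\tilde u)=0,\qquad v=\tilde u^n,\\
T_{nn}(\tilde u)&=2\mu\p_nv-\mu\vartheta=\frac{2\mu(\lambda+\mu)}{\lambda+2\mu}\Big(\p_nv+\frac{\psi}{2(\lambda+\mu)}\Big).
\end{split}
\end{align}
Mollifications of $\tilde u$ in $x'$ are smooth up to the plane and solve the same linear equations. Passing to the limit, the even extension of $\psi$ is harmonic, and \eqref{eq:traces} holds weakly. Now set
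\[
U=v+\frac1{2(\lambda+\mu)}\int_0^{x_n}\psi(x',s)\,ds+\Psi,\qquad\Psi(x)=2u_0^n(x',x_n)-u_0^n(x',2x_n).
\]
Then $\Delta U=\Delta\Psi\in L^{2n,1}$. On $B_1'$ we have $U=u^n$, and $\p_nU$ is a positive multiple of $T_{nn}(u)$. Thus $U$ solves \eqref{eq:scalar}.

If $U\in C^{1,1/2}_{loc}$, then $v\in C^{1,1/2}_{loc}$, and the definition of $\psi$ gives $\vartheta\in C^{1/2}_{loc}$. As $\vartheta$ is harmonic, $x_n\vartheta$ and hence $\tilde u^n$ belong to $C^{1,1/2}_{loc}$. For $j<n$ we apply Schauder estimates to the problem $\mu\Delta\tilde u^j=-(\lambda+\mu)\p_j\vartheta$ with $\p_n\tilde u^j=-\p_j\tilde u^n$ on $B_1'$.
\end{proof}

We turn to \eqref{eq:diag}. For $\gamma>-1$ define an operator on the circle by
\[
S_\gamma e^{il\theta}=\varepsilon_l\,s_\gamma(l)e^{il\theta},\qquad s_\gamma(l)=2^{1+\gamma}\frac{\Gamma(\frac{|l|+2+\gamma}2)}{\Gamma(\frac{|l|-\gamma}2)},
\]
where $\varepsilon_l=-1$ if $l$ is negative and odd, and $\varepsilon_l=1$ otherwise. Let $\omega(\theta)=(-\sin\theta,\cos\theta)$. By Bochner's formula \cite[Chapter IV, \S4]{SW} and analytic continuation in $\gamma$, the Fourier transform of $r^\gamma f(\theta)$ on $\R^2$ equals
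\begin{align}\label{eq:bochner}
2\pi\rho^{-2-\gamma}S_\gamma f(\theta)\quad\text{at }\xi=\rho\,\omega(\theta)\neq0.
\end{align}
Split a real function $f$ into its $\pi$-periodic part $f_e$ and its antiperiodic part $f_o$. Then
\begin{align}\label{eq:S}
S_\gamma f=s_\gamma(D)(f_e+i\cH f_o),\qquad s_1(l)=l^2-1,\qquad s_0(l)=|l|.
\end{align}
In particular, $S_\gamma f(\theta+\pi)=\overline{S_\gamma f(\theta)}$.

\begin{prop}\label{prop:circle}
Let $\gamma\in(0,1)$ and $w=\sum_{i=1}^Nc_i(A_i\omega\cdot\omega)^{-1/2}$. Suppose that $f,g$ are H\"older continuous functions on the circle with
\begin{align}\label{eq:circle}
S_\gamma f=w\,S_{\gamma-1}g,\qquad f\geq0,\quad g\geq0,\quad fg=0.
\end{align}
Then \eqref{eq:diag} has a local minimizer $v$ which is homogeneous of degree $\gamma$. On the plane, $\sum_iv^i=r^\gamma f$, and the pressure is $-c_i^{-1}\p_3v^i=r^{\gamma-1}g$.
\end{prop}

\begin{proof}
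Let $p=r^{\gamma-1}g$ and $K_i(x)=\frac1{2\pi}(\det A_i)^{-1/2}(A_i^{-1}x'\cdot x'+x_3^2)^{-1/2}$. Set
\[
v^i(x)=c_i\int_{\R^2}\big(K_i(x'-y,x_3)-K_i(y,0)\big)p(y)\,dy.
\]
The integral converges since $0<\gamma<1$. The function $v^i$ is homogeneous of degree $\gamma$ and is $C^1$ up to the plane away from the origin, so $v^i\in H^1_{loc}$. It solves $\di'(A_i\nabla'v^i)+\p_3^2v^i=0$ with $-\p_3v^i=c_ip$. For $\xi\neq0$, its trace has Fourier transform $c_i(A_i\xi\cdot\xi)^{-1/2}\hat p$. By \eqref{eq:bochner} and \eqref{eq:circle}, the difference $\sum_iv^i(\cdot,0)-r^\gamma f$ is a polynomial. It is homogeneous of degree $\gamma$, hence zero.

If $\tilde v$ is admissible and $\tilde v-v$ has compact support, the first variation of \eqref{eq:diag} in the direction $\tilde v-v$ is
\[
2\int_{\R^2}p\sum_i(\tilde v^i-v^i)=2\int_{\R^2}p\sum_i\tilde v^i\geq0.
\]
By convexity, $v$ is a local minimizer.
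\end{proof}

\section{The Scalar Problem with a Critical Load}\label{sec:scalar}

Let $S=\p B_1\cap\{x_n>0\}$, and denote the norm and inner product of $L^2(S)$ by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Put
\[
\cQ(y,\eta)=\int_S\nabla_Sy\cdot\nabla_S\eta-\Lambda y\eta,\qquad\Lambda=\tfrac32\big(n-\tfrac12\big),\qquad\cQ(y)=\cQ(y,y).
\]

\begin{lem}\label{lem:sphere}
If $y\in H^1(S)$ and $y\geq0$ on $\p S$, then $\cQ(y)\geq-C_n\,\cQ(y,x_n)^2$.
\end{lem}

\begin{proof}
Let $X\subset H^1(S)$ consist of the functions which are $L^2$-orthogonal to $x_1,\dots,x_{n-1}$. The first three distinct Neumann eigenvalues of $S$ are $0$, $n-1$ and $2n$, and $n-1<\Lambda<2n$. Hence $\cQ\geq0$ on a subspace of $X$ of codimension one. Moreover, $x_n\in X$ and $\cQ(x_n)=(n-1-\Lambda)\|x_n\|^2<0$. It follows that $\cQ\geq0$ on the $\cQ$-orthogonal complement of $x_n$ in $X$. That is,
\[
\cQ(\eta)\geq\cQ(\eta,x_n)^2/\cQ(x_n)\quad\text{for all }\eta\in X.
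\]

For a unit vector $e\in\R^{n-1}$, the projection of $\Ree(x'\cdot e+ix_n)^{3/2}$ onto the span of $x_1,\dots,x_{n-1}$ is a positive multiple of $x'\cdot e$. So there is $h=c\Ree(x'\cdot e+ix_n)^{3/2}$ with $c\geq0$ and $y-h\in X$. Integration by parts gives $\cQ(h,\eta)=-\int_{\p S}\eta\,\p_nh$. Therefore $\cQ(h)=\cQ(h,x_n)=0$ and $\cQ(h,y)\geq0$. We conclude that $\cQ(y)\geq\cQ(y-h)\geq\cQ(y,x_n)^2/\cQ(x_n)$.
\end{proof}

\begin{prop}\label{prop:scalar}
Let $U\in H^1(B_1^+)$ solve \eqref{eq:scalar}. Then
\[
\|U\|_{C^{1,1/2}(B_{1/2}^+)}\leq C_nA,\qquad\text{where }A=\|U\|_{H^1(B_1^+)}+\|G\|_{L^{2n,1}(B_1^+)}.
\]
\end{prop}

\begin{proof}
The solutions with truncated right hand sides and the same data on $\p B_1$ converge to $U$ in $H^1$. We may therefore assume that $G$ is bounded. Then $U\in C^{1,1/2}_{loc}\cap H^2_{loc}$ up to $B_1'$ by \cite{KRS,RS17} and difference quotients. We use this only qualitatively.

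\emph{(i) Cylindrical variables.} Consider a point of the free boundary $\p\{U(\cdot,0)>0\}$ in $B_{3/4}'$. There $U$ and $\nabla U$ vanish. After a translation and a dilation by a fixed factor, the point is the origin and $U\in C^{1,1/2}\cap H^2$ on $\overline{B_1^+}$. For $t\leq0$ set $y(t)=e^{-3t/2}U(e^t\cdot)$ and $\phi(t)=e^{t/2}G(e^t\cdot)$ on $S$. Then $y$ is bounded in $C^1$, and
\[
y_{tt}+(n+1)y_t+\Delta_Sy+\Lambda y=\phi.
\]
Let $\phi_j$ be the $L^2$ norm of $\|\phi\|$ on the interval where $2^{-j-1}<e^t<2^{-j}$. Then
\[
\phi_j\leq C2^{j(n-1)/2}\|G\|_{L^2(B^+_{2^{-j}})}\leq C2^{j(n-1)/2}\sum_{i\geq j}2^{-in/2}G^*(2^{-in}).
\]
Summing over $j$ gives
\begin{align}\label{eq:phi}
\int_{-\infty}^0\|\phi\|\,dt+\Big(\int_{-\infty}^0\|\phi\|^2dt\Big)^{1/2}\leq CA.
\end{align}
We test the equation with $y$, $y_t$ and $x_n$. No boundary terms occur, because $U$ vanishes on the relatively open set $\{\p_nU<0\}\subset B_1'$. With $m=\|y\|^2$ and $E=\cQ(y)-\|y_t\|^2$ we find
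\begin{align}
m''+(n+1)m'&=2\|y_t\|^2+2\cQ(y)+2\langle\phi,y\rangle,\label{eq:m}\\
E'&=2(n+1)\|y_t\|^2-2\langle\phi,y_t\rangle\geq\|y_t\|^2-\|\phi\|^2,\label{eq:E}\\
\cQ(y,x_n)&=\langle y_{tt}+(n+1)y_t-\phi,x_n\rangle.\label{eq:xn}
\end{align}

\emph{(ii) Dissipation.} Let a bar denote convolution in $t$ with a fixed smooth probability density supported in $(-1,1)$. For $t\leq-1$ put $d(t)=\int_{t-1}^{t+1}\|y_t\|^2+\|\phi\|^2$. By \eqref{eq:xn}, $\cQ(\bar y,x_n)^2\leq Cd$. By the convexity of the gradient term and Poincar\'e's inequality in $t$, $\overline{\cQ(y)}\geq\cQ(\bar y)-Cd$. Since $\bar y\geq0$ on $\p S$, Lemma \ref{lem:sphere} yields
\begin{align}\label{eq:loj}
\overline{\cQ(y)}\geq-Cd.
\end{align}
As $E$ is bounded, \eqref{eq:E} shows that $\|y_t\|^2$ is integrable. Hence $d(t)\to0$ as $t\to-\infty$, and \eqref{eq:loj} gives $\liminf_{t\to-\infty}\bar E\geq0$. Also $\bar E(-1)\leq CA^2$. We average \eqref{eq:E}, integrate over $(-\infty,-1)$, and obtain $\int_{-\infty}^{-1}d\,dt\leq CA^2$.

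\emph{(iii) Growth.} Let $M=\sup_t\|y\|<\infty$. We average \eqref{eq:m} and integrate from $t$ to $-1$. By \eqref{eq:phi}, \eqref{eq:loj} and (ii),
\[
\bar m'(t)+(n+1)\bar m(t)\leq C(A^2+AM)\quad\text{for }t\leq-1.
\]
Since $\bar m$ is bounded, this implies $\bar m\leq C(A^2+AM)$. Moreover, $\|y\|^2\leq C(\bar m+d)$ for $t\leq-1$, and $\|y\|\leq CA$ on $[-1,0]$. Thus $M^2\leq C(A^2+AM)$, and so $M\leq CA$.

\emph{(iv) Conclusion.} Let $x\in B_{1/2}^+$, and let $\varrho$ be the minimum of $\frac18$ and the distance from $x$ to the free boundary. By (iii), $\|U\|_{L^2(B_\varrho(x)\cap B_1^+)}\leq CA\varrho^{(n+3)/2}$. On $B_\varrho(x)\cap B_1'$ either $U\equiv0$ or $\p_nU\equiv0$. Reflection and the $W^{2,2n}$ estimate give
\[
\varrho^{-1/2}|\nabla U(x)|+[\nabla U]_{C^{1/2}(B_{\varrho/2}(x)\cap B_1^+)}\leq CA.
\]
The second term controls $\nabla U(x)-\nabla U(\tilde x)$ if $|x-\tilde x|<\varrho/2$. Otherwise we use the first term at both points.
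\end{proof}

\section{A Cone of Degree One}\label{sec:one}

In this section we solve \eqref{eq:circle} for $\gamma=1$ and a H\"older continuous weight $w$.

\subsection{Holomorphic form}
Consider angles $z_1<\dots<z_5<z_1+\pi$, and call the points $z_j+\pi\mathbb{Z}$ \emph{edges}. With $\zeta_j=e^{iz_j}$ put
\[
\Pi(\theta)=\prod_{j=1}^52\sin(\theta-z_j),\qquad q(\zeta)=\prod_{j=1}^5(1-\zeta^2/\zeta_j^2),\qquad\Sigma=\{\Pi>0\}.
\]
Then $\Pi=\varkappa\zeta^{-5}q$ for a constant $\varkappa$ with $|\varkappa|=1$. The set $\Sigma$ consists of five arcs. Up to the edges, $\Sigma+\pi$ is its complement.

Let $\cA$ be the Banach algebra of even holomorphic functions in the disc which are $C^{1/4}$ up to the boundary. To $(P,Q)\in\cA^2$ we associate
\begin{align}\label{eq:WV}
W=\zeta^3q^{-1/2}P,\qquad V=-i\bar\varkappa\,\zeta^2q^{-1/2}Q,
\end{align}
where $q^{1/2}(0)=1$, and the moments
\[
\cM(P,Q)=\Big(\int_{z_j}^{z_{j+1}}e^{i\theta}\Ree W\,d\theta,\ \int_{z_j}^{z_{j+1}}\Ree V\,d\theta\Big)_{j=1}^4\in\C^4\times\R^4=\R^{12}.
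\]
Suppose that $\cM(P,Q)=0$. Define $a$ and $b$ by
\[
a''+a=\Ree W,\quad a(z_1)=a'(z_1)=0,\qquad b'=\Ree V,\quad b(z_1)=0.
\]
The functions $e^{i\theta}\Ree W$ and $\Ree V$ are $\pi$-periodic with mean zero, so their integrals over $(z_5,z_1+\pi)$ vanish as well. Therefore $a$ is antiperiodic, $b$ is $\pi$-periodic, and $a=a'=b=0$ at all edges. We set
\[
f=a\,1_\Sigma,\qquad g=b\,1_{\Sigma+\pi}.
\]
These functions are H\"older continuous, depend linearly on $(P,Q)$, and satisfy $fg=0$. Since $q^{-1/2}\in L^p$ for $p<2$, we have
\begin{align}\label{eq:bounds}
\sup\frac{|a|}{|\Pi|^{3/2}}+\sup\frac{|b|}{|\Pi|^{1/2}}+\|f\|_{H^{1.9}}+\|g\|_{H^{0.9}}\leq C\|(P,Q)\|_{\cA^2}.
\end{align}

\begin{lem}\label{lem:holo}
If $\cM(P,Q)=0$, then for every function $w$
\[
2(S_1f-wS_0g)=-\zeta^3q^{-1/2}(P-w\overline Q)\quad\text{on }\Sigma.
\]
\end{lem}

\begin{proof}
Let $\sigma=\sgn\Pi$. Then $2f_e=\sigma a$, $2f_o=a$, $2g_e=b$ and $2g_o=-\sigma b$. By the conditions at the edges, $(\sigma a)''=\sigma a''$ and $(\sigma b)'=\sigma b'$. We have $|D|=\cH\p_\theta$ and $\cH|D|=-\p_\theta$, while $\cH\Ree W=\Imm W$ and $\cH\Ree V=\Imm V$. Thus \eqref{eq:S} gives
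\[
2S_1f=-\sigma\Ree W-i\Imm W,\qquad2S_0g=\Imm V+i\sigma\Ree V.
\]
On $\Sigma$ these equal $-W$ and $i\overline V$. Finally, $i\overline V=-\sigma\zeta^3q^{-1/2}\overline Q$, because $\varkappa\zeta^{-5}q/|q|=\sigma$.
\end{proof}

We therefore seek an invertible $P\in\cA$ such that $\cM(P,1/P)=0$ and $f,g\geq0$. The weight is then $w=|P|^2$. By \eqref{eq:WV}, the relation $Q=1/P$ means that
\begin{align}\label{eq:product}
WV=-i/\Pi.
\end{align}

\subsection{Construction}
For antiperiodic $a$ let $W[a]=(1+i\cH)(a''+a)$. This is an odd holomorphic function, and it vanishes at least to third order at $\zeta=0$. We first find a function $a$ with ten sign changes for which $W[a]$ has no other zero.

\begin{lem}\label{lem:winding}
There are edges and a smooth antiperiodic function $a_0$ such that:
\begin{itemize}
\item[(a)] $a_0$ vanishes to infinite order at the edges, and $\Pi a_0>0$ elsewhere;
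\item[(b)] $W_0=W[a_0]$ has no zero on the circle and has winding number three;
\item[(c)] $W_0(z_j)=-i\sgn(\Pi'(z_j))|W_0(z_j)|$ for all $j$.
\end{itemize}
\end{lem}

\begin{proof}
All modifications below are extended antiperiodically. We start from $\sin^3\theta$, for which $W[\sin^3]=W_*:=-2i\zeta^3$. Multiply $\sin^3\theta$ by a non-negative cut-off at scale $\eta$ which vanishes on $J=[-\eta,\eta]$ and equals one for $2\eta\leq|\theta|\leq\frac\pi2$. The result $a_1$ differs from $\sin^3\theta$ by $O(\eta^{1/2})$ in $C^{2,1/2}$. Fix $\eta$ so small that $|W[a_1]-W_*|\leq\frac1{10}$ everywhere and $\Imm W[a_1]\leq-\frac32$ on $J$. Note that $\Ree W[a_1]=0$ on $J$.

Let $x_1=-\eta/2$ and $x_2=\eta/2$. Let $\phi_i(\theta)=\chi_i(\theta)\sin(x_i-\theta)1_{\{\theta<x_i\}}$, where $\chi_i\geq0$ is smooth, is supported in $\{|\theta-x_i|<\eta/4\}$, and equals one near $x_i$. Then $\phi_i''+\phi_i$ is the sum of the Dirac mass at $x_i$ and a smooth function which vanishes near $x_i$. Let $\rho_\tau$ be a mollifier which is positive exactly on $(-\tau,\tau)$, and put
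\[
a_2=a_1+\epsilon\,\rho_\tau*(\phi_1+\phi_2),\qquad(z_1,\dots,z_5)=(-\eta,\ x_1+\tau,\ 0,\ x_2+\tau,\ \eta).
\]
For small $\tau$ we have $\Pi a_2\geq0$, and $a_2$ is flat at the edges.

Fix small intervals $J_i$ around $x_i$. For small $\epsilon$, uniformly in small $\tau$, the following holds. Outside $J_1\cup J_2$ (modulo $\pi$), we have $|W[a_2]-W_*|\leq\frac15$. On $J_i$,
\[
\Ree W[a_2]=\epsilon\rho_\tau(\theta-x_i),\qquad\Imm W[a_2]=\Imm W[a_1]+\frac\epsilon\pi\,\mathrm{p.v.}\!\int\frac{\rho_\tau(s-x_i)}{\sin(\theta-s)}ds+O(\epsilon).
\]
Thus on $J_i$ the imaginary part is negative for $\theta\leq x_i-\tau$, and the real part is positive for $|\theta-x_i|<\tau$. At $x_i+\tau$ the imaginary part is at least $\frac{\epsilon}{2\pi\tau}-3$, which is positive once $\tau\ll\epsilon$. Fix such $\epsilon$ and $\tau$. Then $W[a_2]$ satisfies (c). Moreover, the set
\[
Z=\{\theta\in J:\ W[a_2](\theta)\in(-\infty,0]\}
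\]
is a compact subset of $(z_2,z_3)\cup(z_4,z_5)$. On these two intervals $\Pi<0$ and $\Ree W[a_2]=0$.

Choose a smooth antiperiodic $\psi$ which satisfies (a) and has $\psi''+\psi>0$ on $Z$. For instance, take $\psi$ negative and strongly convex on compact subintervals which cover $Z$. For small $\epsilon'>0$, the function $a_0=a_2+\epsilon'\psi$ satisfies (a) and (c), and $\Ree W_0>0$ near $Z$. Hence $W_0$ avoids $(-\infty,0]$ on $J$, as does $W_*$. Outside the interior of $J$ (modulo $\pi$), we have $|W_0-W_*|\leq\frac14$. Both curves therefore have the same winding number, which proves (b).
\end{proof}

We fix these edges from now on. Next we insert a thin layer at each edge. The layers create the singularity $q^{-1/2}$, and they make $b$ positive.

\begin{prop}\label{prop:one}
There is an invertible $P_0\in\cA$ of class $C^{1/2}$ with $\cM(P_0,1/P_0)=0$ such that, for some $c>0$, the associated functions satisfy
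\begin{align}\label{eq:positive}
a\sgn\Pi\geq c|\Pi|^{3/2},\qquad b\geq c|\Pi|^{1/2}.
\end{align}
\end{prop}

\begin{proof}
\emph{(i) The function $a$.} For small $\delta_1,\dots,\delta_5>0$, and with $x=\theta-z_j$, let
\[
\Theta_j=\Big(1+\delta_j\frac{\zeta_j^2+\zeta^2}{\zeta_j^2-\zeta^2}\Big)^{1/2}=(1+i\delta_j\cot x)^{1/2},\qquad Y_j=W_0(z_j)e^{ix}(\Theta_j-1).
\]
The function $Y_j$ is odd and holomorphic. On the circle, $\Ree\Theta_j\geq1$ and $|\arg\Theta_j|\leq\frac\pi4$. By (c),
\[
\Ree Y_j=\sgn(\Pi'(z_j))|W_0(z_j)|\big(\Imm\Theta_j\cos x+(\Ree\Theta_j-1)\sin x\big).
\]
This has the sign of $\Pi$ in a fixed neighbourhood of $z_j$, and is of size $|x|^{-1/2}$ as $x\to0$. Let $\alpha_j$ solve $\alpha_j''+\alpha_j=\Ree Y_j$ with $\alpha_j(z_j)=\alpha_j'(z_j)=0$. Let $\chi_j\geq0$ be a fixed cut-off in that neighbourhood which equals one near $z_j$. Define
\[
a=a_0+\sum_{j=1}^5\chi_j\alpha_j,
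\]
extended antiperiodically. Then $a=a'=0$ at the edges, and the first inequality in \eqref{eq:positive} holds.

Put $\kappa=\max_j\delta_j|\log\delta_j|$. Since $|\Theta_j-1|\leq C\min\{(\delta_j/|x|)^{1/2},\delta_j/|x|\}$ for $|x|\leq\frac\pi2$, both $\alpha_j$ and $\alpha_j'$ are $O(\kappa)$. The errors caused by $\chi_j$ are smooth and $O(\kappa)$ in $C^1$. Hence $W:=W[a]$ equals $W_0+\sum_jY_j$ up to a smooth function of size $O(\kappa)$. In particular,
\begin{align}\label{eq:layer}
W=W_0(z_j)\Theta_j\big(1+O(|x|+\kappa)\big)\quad\text{near }z_j,
\end{align}
and $W/\prod_j\Theta_j\to W_0$ uniformly as $\kappa\to0$. The functions $q^{1/2}W$ and $q^{1/2}\prod_j\Theta_j$ are $C^{1/2}$ on the closed disc, and the second has no zeros there. By (b) and Rouch\'e's theorem, $q^{1/2}W$ has exactly three zeros in the closed disc. They all lie at the origin. Thus $P_0=\zeta^{-3}q^{1/2}W$ is an invertible element of $\cA$.

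\emph{(ii) The function $b$.} Let $V$ correspond to $Q=1/P_0$. By \eqref{eq:product}, \eqref{eq:layer} and (c),
\begin{align}\label{eq:Vlayer}
V=\frac{k_j}{x\Theta_j}\big(1+O(|x|+\kappa)\big)\quad\text{near }z_j,\qquad k_j=\frac1{|\Pi'(z_j)W_0(z_j)|}>0.
\end{align}
Away from the edges, $V$ is bounded uniformly in the $\delta_j$. We now choose
\[
\delta_j=\exp\big(-(L+t_j)/k_j\big),\qquad|t_j|\leq R,
\]
and let $L\to\infty$ with $R$ fixed. Then $\kappa|\log\delta_j|\to0$ for every $j$.

Let $b$ be the primitive of $\Ree V$ which equals $L$ at a fixed point other than an edge. It is $\pi$-periodic, as $V$ is even and $V(0)=0$. Outside a fixed neighbourhood of the edges, $b=L+O(1)$. Integrating \eqref{eq:Vlayer}, we get
\[
b(z_j)=L-k_j\log(1/\delta_j)+O(1)=-t_j+O(1).
\]
For large $L$, the error is bounded independently of $R$. If $R$ exceeds this bound, the continuous map $t\mapsto(t_j+b(z_j))_j$ sends $[-R,R]^5$ into itself. At a fixed point, $b$ vanishes at all edges, so $\cM(P_0,1/P_0)=0$.

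Finally, $|\arg\Theta_j|\leq\frac\pi4$ and \eqref{eq:Vlayer} give $b'\sgn x\geq\frac{k_j}{2|x\Theta_j|}$ in a fixed neighbourhood of $z_j$. Together with $b=L+O(1)$ elsewhere, this proves the second inequality in \eqref{eq:positive}.
\end{proof}

The twelve moments can be controlled independently.

\begin{lem}\label{lem:onto}
The real linear map $h\mapsto\cM(hP_0,-h/P_0)$ sends the even polynomials onto $\R^{12}$.
\end{lem}

\begin{proof}
Let $W,V$ correspond to $(P_0,1/P_0)$. A functional which annihilates the image is given by real numbers $\beta_j$ and real linear combinations $\ell_j$ of $\cos\theta$ and $\sin\theta$, for $1\leq j\leq4$. Let $K$ be the $\pi$-periodic function which equals $\ell_jW-\beta_jV$ on $(z_j,z_{j+1})$ and zero on $(z_5,z_1+\pi)$. Then $\Ree\int Kh\,d\theta=0$ for all even polynomials $h$.

Taking $h=\zeta^{2l}$ and $h=i\zeta^{2l}$ for $l\geq0$, we see that $K$ lies in the Hardy space $H^1$. It vanishes on an arc, so $K=0$. Thus the Hardy space function $\ell_jW-\beta_jV$ vanishes on an arc, and hence identically. The quotient $V/W=-i\bar\varkappa\zeta^{-1}P_0^{-2}$ is continuous and non-zero on the circle. Evaluating $\ell_j=\beta_jV/W$ at a zero of $\ell_j$ gives $\beta_j=0$, and then $\ell_j=0$.
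\end{proof}

\section{Proofs of Theorems \ref{thm:load}--\ref{thm:cone}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:load}]
Part (i) follows from Proposition \ref{prop:lame} and from Proposition \ref{prop:scalar}, applied in small half-balls. Interior regularity follows from the $W^{2,2n}$ estimate.

For (ii) we use the classical potential representation of frictionless contact. Let $\nu=\mu/(\lambda+\mu)$. Given a function $\Phi$, put
\[
u^j=-\nu\p_j\Phi-x_n\p_j\p_n\Phi\quad(j<n),\qquad u^n=(1+\nu)\p_n\Phi-x_n\p_n^2\Phi.
\]
A direct computation shows that $\di T(u)=0$ if $\Phi$ is harmonic. For general $\Phi$, it gives on $B_1'$
\begin{align}\label{eq:potential}
T_{jn}(u)=0\quad(j<n),\qquad u^n=(1+\nu)\p_n\Phi,\qquad T_{nn}(u)=2\mu\p_n^2\Phi-\lambda\nu\Delta\Phi.
\end{align}

Let $k_1(t)=\min\{1,e^{t/2}k(e^{nt})\}$ for $t<0$, and $k_1(t)=0$ for $t\geq0$. Then $\int k_1\,dt=\infty$. Indeed, either the truncation is inactive for all very negative $t$, or, by monotonicity, $k_1\geq e^{-1/2}$ on infinitely many disjoint unit intervals. Let $\rho$ be a mollifier supported in $[-1,0]$, and put
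\[
Y(t)=1+\epsilon\int_t^0\rho*k_1\,ds,\qquad\Phi(x)=Y(\log|x|)\Imm(x_1+ix_n)^{5/2}.
\]
Then $Y(t)\to\infty$ as $t\to-\infty$, and $|Y^{(l)}(t)|\leq C\epsilon\min\{1,e^{t/2}k(e^{nt})\}$ for $1\leq l\leq4$. Every term of $F=\di T(u)$ contains a derivative of $Y$. Third derivatives of $\Imm(x_1+ix_n)^{5/2}$ occur only with the factor $x_n$. Hence $|F(x)|\leq C\epsilon\,k(|x|^n)$ and $|F(x)|\leq C|x|^{-1/2}$.

On $B_1'$, \eqref{eq:potential} gives
\[
u^n=\tfrac52(1+\nu)Y\,(x_1)_+^{3/2},\qquad T_{nn}(u)=-\big(\tfrac{15}2\mu Y+O(\epsilon)\big)(-x_1)_+^{1/2}.
\]
For small $\epsilon$, the function $u\in H^1(B_1^+;\R^n)$ therefore solves \eqref{eq:lame} with $|F(x)|\leq k(|x|^n)$. Since $Y$ is unbounded, $u$ is not $C^{1,1/2}$ at the origin. The choice $k(s)=s^{-1/(2n)}/(2n+|\log s|)$ gives $F\in L^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
By Proposition \ref{prop:circle}, it suffices to solve \eqref{eq:circle} with a weight of the form required there.

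\emph{(i) A family of weights.} By Lemma \ref{lem:onto} there are even polynomials $h_1,\dots,h_{12}$ such that $P_t=P_0\exp(\sum_lt_lh_l)$ satisfies $\cM(P_t,1/P_t)=t+O(|t|^2)$ for $t\in\R^{12}$. Fix $r>0$ so small that the following two statements hold.
\begin{itemize}
\item For $|t|\leq r$ we have $|\cM(P_t,1/P_t)-t|\leq r/4$.
\item Every pair in $\ker\cM$ within distance $r$ of some $(P_t,1/P_t)$, $|t|\leq r$, satisfies \eqref{eq:positive} with $c/2$ in place of $c$.
\end{itemize}
The second statement follows from \eqref{eq:bounds}.

\emph{(ii) Approximation by sums of ellipses.} Let $e_\epsilon(\theta)$ be the multiple of $(\sin^2\theta+\epsilon^2\cos^2\theta)^{-1/2}$ which has mean one. Since $1/|\sin\theta|$ is not integrable, $e_\epsilon$ is an approximate identity on $\R/\pi\mathbb{Z}$ as $\epsilon\to0$. With $\theta_i=\pi i/N$, set
\[
w_t(\theta)=\frac1N\sum_{i=1}^N|P_t(e^{i\theta_i})|^2\,e_\epsilon(\theta-\theta_i).
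\]
This weight has the form required in Proposition \ref{prop:circle}, with matrices $A_i$ independent of $t$. The functions $|P_t|^2$ are positive and bounded in $C^{1/2}$. Taking first $\epsilon$ small and then $N$ large, we make $w_t-|P_t|^2$ as small as we wish in $C^{1/4}$, uniformly in $|t|\leq r$. The function
\[
O_t=P_t\exp\Big(\tfrac12(1+i\cH)\log\big(w_t/|P_t|^2\big)\Big)
\]
is an invertible element of $\cA$ with $|O_t|^2=w_t$, and it is uniformly close to $P_t$. We fix $\epsilon$ and $N$ such that $(O_t,1/O_t)$ and its moments are within $r/4$ of $(P_t,1/P_t)$ and its moments. The weights $w_t$ are now smooth, with bounds uniform in $t$.

\emph{(iii) Changing the degree.} Let $\gamma\in(\frac12,1)$, and let $\Lambda_\gamma$ be the multiplier with symbol $\langle l\rangle^{1-\gamma}$, where $\langle l\rangle=(1+l^2)^{1/2}$. For $(P,Q)\in\ker\cM$ write
\begin{align}\label{eq:residual}
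\Lambda_\gamma(S_\gamma f-w_tS_{\gamma-1}g)=S_1f-w_tS_0g+\cR,
\end{align}
where
\[
\cR=(\Lambda_\gamma S_\gamma-S_1)f-w_t(\Lambda_\gamma S_{\gamma-1}-S_0)g-[\Lambda_\gamma,w_t]S_{\gamma-1}g.
\]
By Stirling's formula, $s_\beta(l)=|l|^{1+\beta}(1+O(|l|^{-1}))$, locally uniformly for complex $\beta$. Cauchy's estimate in the parameter shows that the first two operators in $\cR$ have symbols bounded by $C(1-\gamma)\langle l\rangle$ and $C(1-\gamma)$, respectively. The commutator has the matrix entries
\[
\hat w_t(k-l)\big(\langle k\rangle^{1-\gamma}-\langle l\rangle^{1-\gamma}\big)=O\big((1-\gamma)|\hat w_t(k-l)|\langle k-l\rangle^2\langle l\rangle^{-\gamma}\big),
\]
while $S_{\gamma-1}$ has order $\gamma$. Young's inequality and \eqref{eq:bounds} now give
\begin{align}\label{eq:small}
\|\cR\|_{C^{1/4}}\leq C\|\cR\|_{H^{0.9}}\leq C(1-\gamma)\|(P,Q)\|_{\cA^2}.
\end{align}

The function \eqref{eq:residual} is integrable, and the shift by $\pi$ turns it into its complex conjugate. It is therefore zero if it vanishes on $\Sigma$. By Lemma \ref{lem:holo}, the equation $S_\gamma f=w_tS_{\gamma-1}g$ thus follows from
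\begin{align}\label{eq:RH}
P-w_t\overline Q=\tilde\cR_t(P,Q),
\end{align}
where $\tilde\cR_t(P,Q)$ is the $\pi$-periodic function which equals $2\zeta^{-3}q^{1/2}\cR$ on $\Sigma$. Since $q^{1/2}$ is $C^{1/2}$ and vanishes at the edges, $\tilde\cR_t(P,Q)$ obeys the $C^{1/4}$ bound in \eqref{eq:small} on the whole circle. We extend $\tilde\cR_t$ to $\cA^2$ by composing it with a fixed bounded real linear projection onto $\ker\cM$.

The left hand side of \eqref{eq:RH} has a bounded right inverse $\mathcal{T}_t$. Indeed, given a $\pi$-periodic $h\in C^{1/4}$, split $h/O_t=h_+-\overline{h_-}$ with $h_\pm\in\cA$ and $h_-(0)=0$, and put $\mathcal{T}_th=(O_th_+,h_-/O_t)$. The pair $(O_t,1/O_t)$ lies in the kernel of the left hand side. For $\gamma$ close to one, a Neumann series therefore defines the solution
\[
(P^t,Q^t)=(I-\mathcal{T}_t\tilde\cR_t)^{-1}(O_t,1/O_t)
\]
of \eqref{eq:RH}. It is continuous in $t$, and it differs from $(O_t,1/O_t)$ by $O(1-\gamma)$, uniformly in $|t|\leq r$.

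\emph{(iv) Conclusion.} Choose $\gamma_0<1$ such that, for $\gamma\in(\gamma_0,1)$, this difference and its moments are at most $r/4$. Then $t\mapsto t-\cM(P^t,Q^t)$ maps the ball $\{|t|\leq r\}$ into itself. By Brouwer's theorem, $\cM(P^t,Q^t)=0$ for some $t$. For this $t$ the projection acts as the identity, so the associated functions $f,g$ satisfy $S_\gamma f=w_tS_{\gamma-1}g$. By (i), $f>0$ on $\Sigma$ and $g>0$ on $\Sigma+\pi$, and both vanish elsewhere. Hence \eqref{eq:circle} holds.

Proposition \ref{prop:circle} now provides the minimizer. Its contact set is the closed cone over the five arcs of $\Sigma+\pi$, and its pressure $|x|^{\gamma-1}g(\theta)$ is unbounded.
\end{proof}

\end{document}
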